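\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defini}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}

\newcommand{\dist}{\mathrm{dist}_{qGH^*}}
\newcommand{\ca}{\mathcal A}
\newcommand{\cd}{\mathcal D}
\newcommand{\cam}{\mathcal M}
\newcommand{\cs}{\mathcal S}
\newcommand{\cu}{\mathcal U}
\newcommand{\br}{\mathbb R}
\newcommand{\Num}{\mathsf N}

\begin{document}

\title[Short proofs for the dual Gromov-Hausdorff distance]
{Short Proofs for the Dual Quantum\\ Gromov-Hausdorff Distance and its\\ Application to Free Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given of two theorems of Guido, Marotta, Morsella and
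Suriano \cite{GMMS}: their distance is a metric on isomorphism classes of
Lip-von Neumann algebras, and the local algebras of the free scalar field
are continuous in the mass. The isomorphism at distance zero is obtained as
the null space of a seminorm, and continuity follows from Dini's theorem.
The compactness property of the free field, previously quoted from
nuclearity theory, is derived from an estimate on a single commutator.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

This note concerns the distance $\dist$ of Guido, Marotta, Morsella and
Suriano \cite{GMMS}, which compares von Neumann algebras carrying a norm
that metrizes the $w^*$-topology on bounded sets. Their paper has two main
results. The first is that $\dist$ is a metric on isomorphism classes
\cite[Thms.~2.6, 2.9, 2.11]{GMMS}. The second is that the local algebras of
the free scalar field depend continuously on the mass $m\geq0$
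\cite[Thm.~3.3]{GMMS}. We prove both in full, as Theorems \ref{thm:metric}
and \ref{thm:mass}, without using any result of \cite{GMMS}.

Most of the work in the first result lies in showing that algebras at
distance zero are isomorphic. The proof in \cite{GMMS} follows Rieffel
\cite{R} and uses $2\times2$ matrices in the manner of Kerr \cite{Kerr}. It
extracts a uniformly convergent sequence of seminorms by equicontinuity,
constructs an affine map between two sets of matrices, extends this map
linearly, shows that the extension acts entry by entry, and concludes with
theorems of St\o rmer and Choi. The converse is deduced from a second
description of the distance, by embeddings.

We keep the idea of a limit seminorm, and also the seminorm used in
\cite{GMMS} for the triangle inequality. The other steps can be dispensed
with. A pointwise limit along an ultrafilter is sufficient. Its null space
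is a linear subspace of $M\oplus N$, and is already the graph of the required
map, so nothing has to be extended or decomposed. The map is multiplicative
because $a^*a$ is the least element completing a certain positive
$2\times2$ matrix. Let us mention that ultrafilters were used for quantum
metric spaces by Guido and Isola \cite{GI}, and that the remark on $a^*a$ is
the familiar one behind the Schwarz inequality for $2$-positive maps, cf.\
\cite{Choi} and, for a $3\times3$ version, \cite{Wa}.

As for the second result, a pointwise inequality bounds the distance in
terms of the number operator, and Dini's theorem concludes. Like the
original proof, this relies on a compactness property of Haag-Swieca type
\cite{HS}, which \cite{GMMS} takes from the nuclearity theorem of Buchholz
and Porrmann \cite{BP}. With the same quotation, both proofs are complete at
the end of Section \ref{sec:mass}.

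Section \ref{sec:compact} shows that the quotation can be avoided too.
Nuclearity is usually proved by expanding local observables in normal
ordered monomials, and estimating multiple commutators of all orders by
energy bounds; see \cite{BP} and the account in \cite[Sec.~2]{Dy}. We use the
same ingredients, but for compactness the first commutator is enough. The
idea of obtaining compactness in Fock space from bounds on annihilation
operators comes from the theory of ground states, cf.\ \cite{GLL,HHS}. As a
by-product, the dependence on the mass turns out to be H\"older continuous.

\section{Lip-von Neumann Algebras}

We recall the objects introduced in \cite{GMMS}.

\begin{defini}
\emph{A} dual-Lip-norm \emph{on a von Neumann algebra $M$ is a norm $L_M$
which induces the $w^*$-topology on bounded sets. The pair $(M,L_M)$ is
called a} Lip-von Neumann algebra. \emph{Two such pairs are} isomorphic
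\emph{if there is a ${}^*$-isomorphism $\theta:M\to N$ with
$L_N\circ\theta=L_M$.}
\end{defini}

\begin{notat}
We set $X_M:=\{x\in\cam_2(M):0\leq x\leq1\}$. A seminorm is extended to
$2\times2$ matrices by taking its maximum over the four entries. A linear
map $\theta$ is extended by applying it to each entry, and the extension is
denoted by $\theta_2$. Since $X_M$ is bounded and $w^*$-compact, it is a
compact metric space for $L_M$.
\end{notat}

The set $X_M$ determines the product of $M$, in the following sense.

\begin{lm}\label{lm:order}
\emph{A linear bijection $\theta:M\to N$ with $\theta_2(X_M)=X_N$ is a
${}^*$-isomorphism.}
\end{lm}

\begin{proof}
The sets $X_M$, $X_N$ generate the positive cones and have $1$ as greatest
element, so $\theta_2$ is a unital order isomorphism. Restricting to
diagonal matrices, we see that $\theta$ is one as well; in particular it
preserves adjoints. For $a\in M$ and $b=b^*\in M$,
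\[
\begin{pmatrix}1&a\\a^*&b\end{pmatrix}\geq0
\quad\Longleftrightarrow\quad b\geq a^*a .
\]
Indeed, this matrix is $(1,a)^*(1,a)+\mathrm{diag}(0,b-a^*a)$, and its
compression by the column $(-a,1)^{t}$ is $b-a^*a$. The same holds in $N$,
hence
\[
\theta(b)\geq\theta(a^*a)\ \Longleftrightarrow\ b\geq a^*a
\ \Longleftrightarrow\ \theta(b)\geq\theta(a)^*\theta(a).
\]
As $\theta(b)$ runs over all self-adjoint elements of $N$, we get
$\theta(a^*a)=\theta(a)^*\theta(a)$. By polarization, $\theta$ is
multiplicative.
\end{proof}

\section{The Distance $\dist$ is a Metric}

\begin{defini}\label{def:dist}
\emph{Let $M$, $N$ be Lip-von Neumann algebras. A} coupling \emph{is a
seminorm $p$ on $M\oplus N$ with $p(a,0)=L_M(a)$ and $p(0,b)=L_N(b)$. It is
an} $r$-coupling \emph{if for each $x\in X_M$ there is $y\in X_N$ with
$p(x,y)\leq r$, and for each $y\in X_N$ there is $x\in X_M$ with
$p(x,y)\leq r$. We set}
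\[
\dist(M,N):=\inf\{r\geq0:\text{there is an $r$-coupling of $M$ and $N$}\}.
\]
\end{defini}

This is \cite[Def.~2.4]{GMMS}, with the Hausdorff distance written out and
the seminorm $L(a,b)$ of that paper replaced by $p(a,b)=L(a,-b)$. Notice
that a seminorm $p$ is a coupling if and only if
\begin{equation}\label{eq:coupling}
|L_M(a)-L_N(b)|\leq p(a,b)\leq L_M(a)+L_N(b),\qquad a\in M,\ b\in N.
\end{equation}

\begin{thm}\label{thm:metric}
\emph{$\dist$ is finite and symmetric, satisfies the triangle inequality,
and vanishes exactly on pairs of isomorphic Lip-von Neumann algebras. It is
therefore a metric on the isomorphism classes.}
\end{thm}

\begin{proof}
Symmetry is clear. The distance is finite because $L_M(a)+L_N(b)$ is a
coupling and $X_M$, $X_N$ are compact. If $\theta:M\to N$ is an isomorphism,
then $L_N(\theta(a)-b)$ is a $0$-coupling.

\smallskip
\emph{Triangle inequality.} Let $p$ be an $r$-coupling of $M$ and $N$, let
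$q$ be an $r'$-coupling of $N$ and $P$, and set
\[
s(a,c):=\inf_{b\in N}\big(p(a,b)+q(b,c)\big).
\]
This is a seminorm, being the quotient by $N$ of a seminorm on
$M\oplus N\oplus P$. It satisfies \eqref{eq:coupling}: add the lower bounds
for $p$ and $q$ to get the lower bound, and take $b=0$ to get the upper one.
Since $s(x,z)\leq p(x,y)+q(y,z)$ for all matrices $x,y,z$, it is an
$(r+r')$-coupling.

\smallskip
\emph{Distance zero.} For each $n$ let $p_n$ be a $1/n$-coupling of $M$ and
$N$, and fix a free ultrafilter $\cu$ on $\mathbb N$. By
\eqref{eq:coupling}, the pointwise limit $p:=\lim_\cu p_n$ exists and is a
coupling. Given $x\in X_M$, choose $y_n\in X_N$ with $p_n(x,y_n)\leq1/n$,
and let $y:=\lim_\cu y_n$ in the compact space $X_N$. Then
\[
p(x,y)=\lim_\cu p_n(x,y)\leq\lim_\cu\big(1/n+L_N(y-y_n)\big)=0 .
\]
The same argument applies with $M$ and $N$ exchanged, so $p$ is a
$0$-coupling.

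Consider the linear subspace $G:=\{(a,b)\in M\oplus N:p(a,b)=0\}$. On $G$ we
have $L_M(a)=L_N(b)$ by \eqref{eq:coupling}, so $a=0$ if and only if $b=0$.
The projections of $G$ to $M$ and $N$ contain the entries of all elements of
$X_M$ and $X_N$, hence all positive contractions, so they are the whole of
$M$ and $N$. Thus $G$ is the graph of a linear bijection $\theta:M\to N$
with $L_N\circ\theta=L_M$. Now $p(x,y)=0$ means $y=\theta_2(x)$, so the
$0$-coupling property says that $\theta_2(X_M)=X_N$. Lemma \ref{lm:order}
concludes the proof.
\end{proof}

\section{The local algebras of the free field}

\subsection{Continuity in the mass}\label{sec:mass}

Fix $\beta>0$ and a bounded open set $O\subset\br^4$. We work on the
symmetric Fock space over $L^2(\br^3)$, with vacuum $\Omega$ and number
operator $\Num$. For $m\geq0$, let $\ca_m(O)$ be the von Neumann algebra
generated by the Weyl operators of the free scalar field of mass $m$ with
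test functions supported in $O$, see \cite[Sec.~X.7]{RS}. The Hamiltonian
$H_m$ acts on $n$-particle vectors as multiplication by
$\sum_{i=1}^n\omega_m(k_i)$, where $\omega_m(k)=(m^2+|k|^2)^{1/2}$. The
vector $\Omega$ is separating for $\ca_0(O)$ (Reeh-Schlieder theorem,
\cite[Thm.~4.14]{Ara}).

The norms considered in \cite{GMMS} are
\[
L_m(A):=\|\Lambda_m(A)\|,\qquad
\Lambda_m(A):=e^{-\beta H_m}\tau_m(A)\Omega,\qquad A\in\ca_m(O),
\]
where $\tau_m:\ca_m(O)\to\ca_0(O)$ are ${}^*$-isomorphisms, taken there from
\cite{EF}, and $\tau_0$ is the identity. What follows holds for any choice
of ${}^*$-isomorphisms $\tau_m$. Recall that these are automatically
isometric and $w^*$-bicontinuous.

\begin{prop}\label{prop:compact}
\emph{The set $\cs:=\{e^{-\beta H_0}A\Omega:A\in\ca_0(O),\ \|A\|\leq1\}$ is
relatively compact in norm.}
\end{prop}

This is the case $m=0$ of the property which \cite{GMMS} quotes from
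\cite{BP}. It is needed even for $L_0$ to be a dual-Lip-norm. We prove it in
Section \ref{sec:compact}.

\begin{thm}\label{thm:mass}
\emph{Each $L_m$ is a dual-Lip-norm and, uniformly in $m\geq0$,}
\[
\lim_{m'\to m}\dist\big((\ca_{m'}(O),L_{m'}),(\ca_m(O),L_m)\big)=0 .
\]
\end{thm}

\begin{proof}
We have $\omega_m\geq\omega_0$ and $|\omega_m-\omega_{m'}|\leq|m-m'|$. Hence
the multiplication operators $T_m:=e^{-\beta(H_m-H_0)}$ satisfy, pointwise,
\begin{equation}\label{eq:T}
0<T_m\leq1,\qquad |T_m-T_{m'}|\leq\min(1,\beta|m-m'|\,\Num).
\end{equation}
On the unit ball of $\ca_m(O)$, the map $\Lambda_m$ is injective and
$w^*$-to-weak continuous. It takes values in the norm compact set
$T_m\overline{\cs}$, where the weak and norm topologies agree. Being a
continuous injection of a compact space, it is a homeomorphism onto its
image. So $L_m$ is a dual-Lip-norm.

Now take the coupling $p(A,B):=\|\Lambda_m(A)-\Lambda_{m'}(B)\|$, and match
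matrices by applying $\sigma:=\tau_{m'}^{-1}\tau_m$ to their entries. This
is a bijection of $X_{\ca_m(O)}$ onto $X_{\ca_{m'}(O)}$. Each entry $A$ is a
contraction, so $p(A,\sigma(A))=\|(T_m-T_{m'})\psi\|$ with
$\psi=\Lambda_0(\tau_m(A))\in\cs$. By \eqref{eq:T},
\begin{equation}\label{eq:dist}
\dist(\ca_m(O),\ca_{m'}(O))\leq
\sup_{\psi\in\cs}\big\|\min(1,\beta|m-m'|\,\Num)\,\psi\big\| .
\end{equation}
The continuous functions $\psi\mapsto\|\min(1,\delta\Num)\psi\|$ decrease
pointwise to $0$ as $\delta\downarrow0$. By Dini's theorem they do so
uniformly on $\overline{\cs}$.
\end{proof}

\subsection{Compactness without nuclearity}\label{sec:compact}

Write $\omega:=\omega_0$ and $H:=H_0$, and let $\cd$ be the space of vectors
with finitely many particles. The annihilation operator $a(f)$ is antilinear
in $f$, and is the adjoint of $a^*(f)|_\cd$. For a Schwartz function $w$ on
$\br^3$, the massless time-zero fields are given on $\cd$ by
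\begin{align*}
\phi(w)&=\tfrac1{\sqrt2}\big(a^*(\omega^{-1/2}\hat w)
        +a(\omega^{-1/2}\hat{\bar w})\big),\\
\pi(w)&=\tfrac i{\sqrt2}\big(a^*(\omega^{1/2}\hat w)
        -a(\omega^{1/2}\hat{\bar w})\big).
\end{align*}
Choose $R$ with $O\subset\{|t|+|x|<R\}$, and a real
$\chi\in C_c^\infty(\br^3)$ equal to $1$ for $|x|\leq R$. Constants $C$
depend only on $\beta$ and $\chi$. We need two standard facts.

\smallskip
\emph{Locality.} If $w$ vanishes for $|x|\leq R$, and $G$ is $\phi(w)$ or
$\pi(w)$, then
\begin{equation}\label{eq:loc}
\langle G\xi,A\Omega\rangle=\langle\xi,AG^*\Omega\rangle,
\qquad \xi\in\cd,\ A\in\ca_0(O).
\end{equation}
Indeed, for real $w$ the unitaries $e^{isG}$ commute with $\ca_0(O)$, by the
Weyl relations and finite propagation speed. Differentiate at $s=0$, and
extend linearly in $w$.

\smallskip
\emph{Energy bound.} If $w$ is supported in $\operatorname{supp}\chi$, then
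\begin{equation}\label{eq:energy}
\|\phi(w)e^{-\beta H}\|+\|\pi(w)e^{-\beta H}\|
\leq C\|(\omega^{-1}+\omega)\hat w\|\leq C\|w\|_{W^{1,2}} .
\end{equation}
The first inequality follows from the Cauchy-Schwarz estimate
$\|a(g)\xi\|\leq\|\omega^{-1/2}g\|\,\|H^{1/2}\xi\|$ and the identity
$\|a^*(g)\xi\|^2=\|a(g)\xi\|^2+\|g\|^2\|\xi\|^2$. The second holds because
$\|\hat w\|_\infty\leq C\|w\|_{L^2}$ and $\omega^{-2}$ is locally integrable
on $\br^3$.

\begin{lm}\label{lm:modes}
\emph{There is an orthonormal basis $(e_j)$ of $L^2(\br^3)$ such that $\cs$
lies in the domain of each $a(e_j)$, and the numbers
$c_j:=\sup_{\psi\in\cs}\|a(e_j)\psi\|^2$ are summable.}
\end{lm}

\begin{proof}
Let $f\in C_c^\infty(\br^3\setminus\{0\})$ and $g:=e^{-\beta\omega}f$.
Define Schwartz functions $u$, $v$ by $\hat u=\omega^{1/2}g$ and
$\hat v=\omega^{-1/2}g$. Then $a^*(g)=(\phi(u)-i\pi(v))/\sqrt2$. Set
\[
F:=\big(\phi(\chi u)-i\pi(\chi v)\big)/\sqrt2 .
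\]
By linearity, \eqref{eq:loc} holds for $G=a^*(g)-F$, and
$G^*\Omega=-F^*\Omega$. Take $\psi=e^{-\beta H}A\Omega\in\cs$ and
$\eta\in\cd$, and put $\xi:=e^{-\beta H}\eta$. We obtain
\[
\langle a^*(f)\eta,\psi\rangle=\langle a^*(g)\xi,A\Omega\rangle
=\langle F\xi,A\Omega\rangle-\langle\xi,AF^*\Omega\rangle .
\]
The right-hand side is at most
$(\|Fe^{-\beta H}\|+\|F^*e^{-\beta H}\|)\,\|\eta\|$ in modulus. So $\psi$ is
in the domain of $a(f)$ and, by \eqref{eq:energy},
\begin{equation}\label{eq:a}
\sup_{\psi\in\cs}\|a(f)\psi\|^2\leq C\int_{\operatorname{supp}\chi}
\big(|u|^2+|\nabla u|^2+|v|^2+|\nabla v|^2\big)\,dx .
\end{equation}
For fixed $x$, each of the eight numbers $u(x)$, $v(x)$, $\partial_iu(x)$,
$\partial_iv(x)$ is the scalar product of $f$ with a function which does not
depend on $f$, and is bounded in modulus by
\[
h:=(1+\omega)(\omega^{1/2}+\omega^{-1/2})e^{-\beta\omega}\in L^2(\br^3).
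\]
Choose an orthonormal basis $(e_j)$ inside the dense subspace
$C_c^\infty(\br^3\setminus\{0\})$, and sum \eqref{eq:a} over $f=e_j$.
Bessel's inequality gives
$\sum_jc_j\leq 8C\operatorname{vol}(\operatorname{supp}\chi)\|h\|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compact}]
The operators $\Num_j:=a^*(e_j)a(e_j)$ are diagonal in the occupation number
basis, and $\Num=\sum_j\Num_j$. Let $P_n$ be the finite rank projection onto
the vectors with at most $n$ particles, all in the modes $e_1,\dots,e_n$.
Comparing eigenvalues, we have $1-P_n\leq\Num/n+\sum_{j>n}\Num_j$. Therefore
\[
\sup_{\psi\in\cs}\|(1-P_n)\psi\|^2\leq\frac1n\sum_jc_j+\sum_{j>n}c_j
\longrightarrow0 .
\]
Since $\cs$ is bounded, it is totally bounded.
\end{proof}

\begin{remark}
Lemma \ref{lm:modes} gives $\|\Num^{1/2}\psi\|^2\leq\sum_jc_j$ for
$\psi\in\cs$. Since $\min(1,t)^2\leq t$ for $t\geq0$, inequality
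\eqref{eq:dist} yields a quantitative form of Theorem \ref{thm:mass}:
\[
\dist(\ca_m(O),\ca_{m'}(O))\leq
\Big(\beta\sum_jc_j\Big)^{1/2}|m-m'|^{1/2},\qquad m,m'\geq0 .
\]
\end{remark}

\end{document}
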